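\documentclass[aps,pre,onecolumn,groupedaddress,floatfix]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\tO}{\widetilde O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\statement}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\pf}{\smallskip\noindent\textit{Proof.} }

\begin{document}
\title{Sharp self-trapping transition in nonlinear cubic lattices of high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the nonlinearity needed to trap a single-site excitation permanently in a discrete cubic (Kerr) lattice of large dimension $D$. For every sufficiently large $D$, we prove that the hypercubic lattice has exactly one critical value $\gamma_c$. Below it the excitation diffracts completely. At and above it, a fraction of at least $1-3/D$ of the norm stays on the input site forever. We obtain $\gamma_c=2D+1+4/D+o(1/D)$, asymptotically one half of the value given by the usual Hamiltonian comparison. This fixes, in high dimension, the free parameter of the effective-frequency estimate of Naether \textit{et al.}, and shows that the transition occurs while the effective frequency is still inside the linear band. We also improve the rigorous sufficient conditions for on-site trapping in one and three dimensions.
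\end{abstract}
\maketitle

\section{Introduction}

An excitation launched at one site of a nonlinear lattice spreads when the nonlinearity $\gamma$ is weak and stays in place when it is strong. This self-trapping is a basic effect in waveguide arrays and in condensates held in optical lattices~\cite{rep1,rep2}. It is usually described by a critical nonlinearity $\gamma_c$. But does a single number really separate the two behaviors on an infinite lattice, and what is its value?

Kenkre and Campbell~\cite{kenkre} solved the dimer and found $\gamma_c=4$. Molina and Tsironis~\cite{molina} observed similar values in long chains. Bernstein \textit{et al.}~\cite{bernstein} and Kevrekidis \textit{et al.}~\cite{kevre} obtained criteria by comparing Hamiltonians. In its general rigorous form~\cite{kopidakis}, this comparison excludes complete spreading when $\gamma>2\lambda_{top}$, where $\lambda_{top}$ is the upper edge of the linear band. In Ref.~\cite{naether}, Naether \textit{et al.} conjectured that the transition takes place when an effective frequency of the profile reaches $\lambda_{top}$. This gives
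\begin{equation}
\gamma_c=2\lambda_{top}\,\frac{R_c}{1+R_c},
\label{old}
\end{equation}
with a critical size $R_c$ that has to be taken from simulations. They found $R_c=19$, $8.8$, and $3.8$ for the chain, the square lattice, and the cubic lattice. For a single nonlinear impurity, Yue \textit{et al.}~\cite{yue} used a contraction argument to obtain decay at weak nonlinearity in three dimensions, and suggested $\lambda_{top}$ as a lower bound on the threshold. Recently, Shi and Wong~\cite{shi} proved that the norm stays on an interior input site of a fully nonlinear chain when $\gamma>9$. To our knowledge, a sharp transition has been neither proved nor located on a fully nonlinear hypercubic lattice of any dimension. The main obstacle is that below the threshold one must prove complete diffraction of a strongly nonlinear excitation, which may leak extremely slowly.

Here we solve this problem in all sufficiently high dimensions. We show that the solution either diffracts completely or stays trapped, that the two cases are separated by one value of $\gamma$, and that the critical solution converges to the discrete soliton at the band edge. We then compute three terms of $\gamma_c$ with no adjustable parameter. Finally, we give explicit sufficient conditions for low-dimensional lattices.

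\section{Model}

We consider the discrete nonlinear Schr\"odinger equation on $\mathbb Z^D$,
\begin{equation}
-i\dot u=Au+\gamma|u|^2u,\qquad u(0)=\delta_0 .
\label{dnls}
\end{equation}
The dot is the derivative with respect to the propagation coordinate $z$, $(Au)_n$ is the sum of $u$ over the $q\equiv2D$ neighbors of $n$, and $\delta_0$ is the unit excitation of the origin. The linear band is $[-q,q]$, so $\lambda_{top}=q$. We take $\gamma\geq0$; the other sign follows by staggering and complex conjugation. The Norm and the Hamiltonian,
\[
Q=\|u\|_2^2=1,\qquad H=\langle u,Au\rangle+\frac\gamma2\|u\|_4^4=\frac\gamma2,
\]
are conserved. Here $\|\cdot\|_r$ is the $\ell^r$ norm, and $\langle\cdot,\cdot\rangle$ is antilinear in its first entry. The participation ratio is $R=Q^2/\|u\|_4^4$, and the effective frequency of Ref.~\cite{naether} is $\lambda_e=(\gamma/2)(1+1/R)$.

\subsection{Critical nonlinearity}

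\statement{Theorem} \textit{There is $D_0$ such that, for each $D\geq D_0$, there is a number $\gamma_c$ with the following properties.}
\begin{enumerate}
\item[(a)] \textit{If $0\leq\gamma<\gamma_c$, then $\sup_n|u_n(z)|\to0$ and $R(z)\to\infty$ as $z\to\infty$.}
\item[(b)] \textit{If $\gamma\geq\gamma_c$, then $|u_0(z)|^2\geq1-3/D$ for all $z\geq0$.}
\item[(c)] \textit{If $\gamma_c\leq\gamma\leq6D$, then $u(z)$ converges in $\ell^4$, up to a phase, to a stationary solution in $\ell^2$. Its frequency equals $2D$ when $\gamma=\gamma_c$ and is larger otherwise.}
\end{enumerate}
\textit{Moreover, for every $\eta>0$,}
\begin{equation}
\gamma_c=2D+1+\frac4D+O(D^{-3/2+\eta})\qquad(D\to\infty).
\label{main}
\end{equation}

The mechanism is as follows. Within a distance of order $q^{-1/2}$, the input sheds a fraction close to $1/q$ of its norm. The remaining core survives only if its own frequency is not inside the band. This requires $\gamma(1-1/q)$ to be at least about $q$.

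\subsection{Symmetry and notation}

The solution is invariant under permutations and sign changes of the coordinates. We call a sequence with this symmetry a \textit{tail} if it vanishes at the origin. Each site $n\neq0$ has at least $q$ symmetric images. Hence a tail $y$ obeys $\|y\|_\infty\leq q^{-1/r}\|y\|_r$ and, by interpolation,
\begin{equation}
\|y\|_s\leq q^{1/s-1/r}\|y\|_r\qquad(r\leq s).
\label{orbit}
\end{equation}

Let $\lambda>q$, or $\lambda=q$ if $D\geq3$, and put $1/g=\langle\delta_0,(\lambda-A)^{-1}\delta_0\rangle$ and $P=|u_0|^2$. The Cauchy--Schwarz inequality in Fourier space gives $gP\leq\langle u,(\lambda-A)u\rangle$. With (\ref{orbit}) and the conservation laws, this yields
\begin{equation}
\frac\gamma2\leq\lambda-gP+\frac\gamma2\left[P^2+\frac{(1-P)^2}{q}\right]\qquad\text{for all }z.
\label{barrier}
\end{equation}

In Secs.~\ref{s:tools}--\ref{s:est}, unless stated otherwise, we assume $\gamma\leq3q$ and multiply $u$ by $\alpha_0=\sqrt{\gamma/q}$. Then
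\begin{equation}
-i\dot u=Au+q|u|^2u,\qquad u(0)=\alpha_0\delta_0,\qquad 0\leq\alpha_0\leq\sqrt3 .
\label{scaled}
\end{equation}
(The linear case $\gamma=0$ is covered by Lemma 1 below.) We write $h=A\delta_0$, and $B$ for the coupling matrix of the lattice with the origin removed.

Fix a small $\nu>0$ and set $1/p=1/2-\nu$ and $1/p'=1/2+\nu$, with $p\leq3$. Constants $C$ may depend on $\nu$, but not on $D$, $\gamma$, or $z$. Both $f\lesssim f_1$ and $f=\tO(f_1)$ mean $|f|\leq Cq^{C'\nu}f_1$, where $C'$ is an absolute constant. Only finitely many such constants occur, and we take $\nu$ so small that $C'\nu<1/4$ for all of them. Then we take $D$ large. In particular, a factor $\tO(q^{-1/2})$ is small.

For tails, H\"older's inequality with exponents $1/\nu,1/\nu,p$ and Eq.~(\ref{orbit}) give the first of the bounds
\begin{equation}
q\|y_1y_2y_3\|_{p'}\lesssim\|y_1\|_p\|y_2\|_p\|y_3\|_p,\qquad |\langle h,y\rangle|\lesssim\sqrt q\,\|y\|_p .
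\label{tri}
\end{equation}
The second follows from $\|h\|_{p'}=q^{1/2+\nu}$. We will also use the weight $w(z)=(1+\sqrt q\,z)^{-2}$ for $z\geq0$. It satisfies $w(z-s)w(s)\leq w(z)$, $\int_0^\infty w=q^{-1/2}$, and $w^3*w^3\leq Cq^{-1/2}w^3$.

\section{Diffraction and stationary profiles}
\label{s:tools}

\subsection{Linear diffraction}

The decay of $e^{izA}$ in a fixed dimension is known~\cite{stefanov}. We need a version that is uniform in $D$, and the same for $B$.

\statement{Lemma 1} \textit{For $z\geq0$, the norms of $e^{izA}$ from $\ell^1$ to $\ell^\infty$ and from $\ell^{p'}$ to $\ell^p$ are at most $Cw^3(z)$. Also, $\|e^{izB}\|_{p'\to p}\lesssim w^3(z)$.}

\pf The kernel of $e^{izA}$ is $\prod_l i^{n_l}J_{n_l}(2z)$. The continuous function $\beta(z)=\sup_m|J_m(2z)|$ equals $1-z^2+O(z^4)$ near zero, is less than one for $z>0$, and is $O(z^{-1/3})$ at infinity. Hence $\beta\leq(1+c_1z^2)^{-1/6}$ for some $c_1>0$. The $\ell^1\to\ell^\infty$ norm is $\beta^D$, and interpolation with unitarity bounds the second norm by $\beta^{2\nu D}$. By Bernoulli's inequality, both are at most $Cw^3$ for large $D$.

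Next, let $K(z)=\langle h,e^{izB}h\rangle$. Put $\kappa(t)=K(t/\sqrt q)/q$ and $a(t)=J_0(2t/\sqrt q)^D$. Eliminating the sites $n\neq0$ from the linear equation gives $a'=-\kappa*a$. Adding this identity to its derivative, we get
\begin{equation}
\kappa+(a+a')*\kappa=-(a'+a'').
\label{volterra}
\end{equation}
As $D\to\infty$, $a$ and its first two derivatives converge to those of $a_\infty=e^{-t^2/2}$. They are bounded by $C(1+t^2)\beta(t/\sqrt q)^{D-2}\leq C(1+t)^{-8}$. So they also converge in $L^1$ with the weight $(1+t)^6$.

The Paley--Wiener--Gelfand theorem~\cite{gls} states that, for $f$ in this weighted space, $1+f*$ has an inverse of the same form if $1+\hat f(s)\neq0$ for $\re s\geq0$. The hat denotes the Laplace transform. For $f=a_\infty+a_\infty'$ we have $1+\hat f=(1+s)\hat a_\infty$. This does not vanish, since $\re\hat a_\infty$ is the Poisson extension of a positive Gaussian. Inversion is continuous in a Banach algebra, so the inverses for (\ref{volterra}) are uniformly bounded for large $D$. Thus $|\kappa(t)|\leq C(1+t)^{-6}$, that is, $|K|\leq Cqw^3$.

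Finally, for $y_0=0$,
\[
e^{izB}y=e^{izA}y-i\int_0^z e^{i(z-s)A}\delta_0\,\langle h,e^{isB}y\rangle\,ds .
\]
Taking $y=h$ gives $\|e^{\pm izB}h\|_p\lesssim\sqrt q\,w^3(z)$. By duality, $|\langle h,e^{isB}y\rangle|\lesssim\sqrt q\,w^3(s)\|y\|_{p'}$ for every $y$. The same formula now gives the claim. $\square$

\subsection{Frequencies inside the band}

The next lemma is a rigorous form of the idea that a frequency inside the band cannot stay localized. It holds arbitrarily close to the edge and needs no estimate of the leakage rate. The use of nonradiating limit solutions follows Komech and Komech~\cite{komech}; see also Tao~\cite{tao} for high dimensions.

\statement{Lemma 2} \textit{There is an absolute constant $c_0\in(0,1/2]$ with the following property. If $m=\limsup_{z\to\infty}|u_0(z)|>0$, there is no $\lambda\in[0,q)$ for which both}
\begin{equation}
\limsup_{z\to\infty}|\dot u_0-i\lambda u_0|\leq c_0(q-\lambda)m
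\quad\text{\textit{and}}\quad
\limsup_{z\to\infty}\sum_{n\neq0}|u_n|^3\leq c_0m^3 .
\label{mono}
\end{equation}

\pf Choose $T_j\to\infty$ with $|u_0(T_j)|\to m$. By the Arzel\`a--Ascoli theorem, along a subsequence $u(z+T_j)$ converges at every site, locally uniformly in $z\in\mathbb R$, to a solution $W(z)$. It satisfies $\|W\|_2\leq\alpha_0$ and $|W_0(z)|\leq|W_0(0)|=m$.

Let $\psi(z)=e^{izA}\psi(0)$ be in $\ell^2$, with $\int_{\mathbb R}\|\psi\|_\infty dz<\infty$. The derivative of $\langle\psi,u\rangle$ is $iq\langle\psi,|u|^2u\rangle$, which is integrable because $\||u|^2u\|_1\leq\alpha_0^3$. Taking $\psi(0)=\delta_n$ shows that $e^{-izA}u(z)$ has a weak limit $u_+$. For general $\psi$ it follows that
\[
iq\int_{-T}^\infty\langle\psi(z),(|u|^2u)(z+T)\rangle\,dz=\langle\psi(-T),u_+-u(0)\rangle .
\]
Since $\psi(-T)$ tends weakly to zero, dominated convergence along $T_j$ gives
\begin{equation}
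\int_{\mathbb R}\langle\psi,|W|^2W\rangle\,dz=0 .
\label{norad}
\end{equation}

Suppose that (\ref{mono}) holds. Put $L=\lfloor D/6\rfloor$ and $b=\sqrt{1-\lambda/q}\in(0,1]$. Consider wave vectors $\vec k$ with $L$ components equal to each of $k_1,k_2,k_3$, and all remaining components equal to $k_4$. Fix $k_4$ by
\[
(q-6L)\cos k_4=\lambda-6L+Lb^2/2 .
\]
This is possible because $12L\leq q$ and $Lb^2/2\leq q-\lambda$. The linear frequency of $\vec k$ is then
\[
\omega(\vec k)=\lambda+Lb^2\left(\tfrac12-t_1^2-t_2^2-t_3^2\right),\qquad t_l=\frac{2\sin(k_l/2)}b .
\]
Let $\psi_n(z)$ be the average of $e^{i\vec k\cdot n+i\omega(\vec k)z}$ over $(k_1,k_2,k_3)\in[-b,b]^3$. It factors into three integrals, in each of which the second derivative of the phase has modulus at least $L|z|/C$. Van der Corput's bound $|\int e^{i\varphi}|\leq C(\min|\varphi''|)^{-1/2}$~\cite{stein} gives
\begin{equation}
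\|\psi(z)\|_\infty\leq C(1+Lb^2|z|)^{-3/2}.
\label{vdc}
\end{equation}

This $\psi$ is not in $\ell^2$, but (\ref{norad}) still holds for it. To see this, shift $\vec k$ by $\vec\xi$ and average over $\vec\xi\in[-\rho,\rho]^D$, with $\rho\leq1/4$. The factorization and (\ref{vdc}) hold uniformly in $\vec\xi$. The initial value is multiplied by $\prod_l\sin(\rho n_l)/(\rho n_l)$, which is in $\ell^2$. Now let $\rho\to0$ by dominated convergence.

Write $\psi_0(z)=e^{i\lambda z}\chi(s)$ with $s=Lb^2z$. By Fourier inversion, $\int\chi\,ds$ is $2\pi$ times the probability density of $t_1^2+t_2^2+t_3^2$ at $1/2$. Each $t_l$ has density at least $1/2$ on $[-0.9,0.9]$. So $\int\chi\,ds\geq\pi^2/(2\sqrt2)>1$.

Let $f=e^{-i\lambda z}|W_0|^2W_0$. By (\ref{mono}), $|\dot f|\leq3c_0(q-\lambda)m^3$ and $\sum_{n\neq0}|W_n|^3\leq c_0m^3$. Also $(q-\lambda)|z|=q|s|/L\leq24|s|$. Separating the contribution of $f(0)$ in (\ref{norad}), we obtain
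\[
m^3\leq Cm^3\int_{\mathbb R}\frac{\min(1,c_0|s|)+c_0}{(1+|s|)^{3/2}}\,ds\leq C\sqrt{c_0}\,m^3 ,
\]
with absolute constants. This is false for small $c_0$. $\square$

\medskip
From now on $c=\sqrt{c_0/8}\leq1/4$.

\statement{Lemma 3} \textit{If $m=\limsup|u_0|\leq2c$, then $\|u(z)\|_p\to0$.}

\pf The tail $y=u-u_0\delta_0$ satisfies $y(z)=i\int_0^ze^{i(z-s)B}(u_0h+q|y|^2y)\,ds$ and $\|y\|_p\leq2$. For $\bar y=\limsup\|y\|_p$, Lemma 1 and (\ref{tri}) give $\bar y\lesssim m+q^{-1/2}\bar y$. Hence $\bar y\lesssim m$, and
\[
\limsup|\dot u_0|\leq qm^3+\tO(\sqrt q\,m)\leq c_0qm,\qquad\limsup\|y\|_3^3\lesssim q^{-1/2}m^3 .
\]
Lemma 2 with $\lambda=0$ forces $m=0$, and then $\bar y=0$. $\square$

\subsection{Stationary profiles}

We construct the on-site solitons by continuation from a single site, in the spirit of Ref.~\cite{mackay}. We also extend the family into the band, where it solves the stationary equation up to a very small residual. Put $\varepsilon=q^{-10}$.

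\statement{Lemma 4} \textit{For $\alpha\in[c,2]$ there are real tails $\phi(\alpha)$, of class $C^2$ in $\ell^{p'}$, such that $\phi$, $\phi'$, and $\phi''$ are $\tO(q^{-1/2})$ in that norm. Set}
\[
\Phi=\alpha\delta_0+\phi,\qquad\lambda(\alpha)=q\alpha^2+\langle h,\phi\rangle/\alpha,\qquad\mathcal E=A\Phi+q\Phi^3-\lambda\Phi .
\]
\textit{Then $\mathcal E$ is a tail, $\|\mathcal E'\|_{p'}\leq\varepsilon$, and $\mathcal E=0$ whenever $\lambda(\alpha)\geq q$. Moreover,}
\begin{equation}
\phi=\alpha\left(\frac h\lambda+\frac{Bh}{\lambda^2}+\frac{B^2h}{\lambda^3}\right)+\tO(q^{-2})
\label{phi}
\end{equation}
\textit{in $\ell^{p'}$, and the derivative of the remainder is also $\tO(q^{-2})$.}

\pf Let $\mu_j$ be the Brillouin-zone average of $|D^{-1}\sum_l\cos k_l|^j$. It decreases with $j$ and bounds all entries of $(A/q)^j$, hence of $(B/q)^j$. Pairing opposite steps of a closed walk gives $\mu_{2j}\leq(2j-1)!!\,q^{-j}$. Interpolation between $\ell^1$ and $\ell^2$ then gives, for each fixed $j$,
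\begin{equation}
\|B^jh\|_{p'}\leq Cq^{(j+1)(1/2+\nu)}.
\label{moments}
\end{equation}
From $|t|\leq e^{|t|-1}$ and $e^{-t}I_0(t)\leq(1+c_2t)^{-1/2}$, valid for $t\geq0$ and some $c_2>0$, we also get
\[
\mu_j\leq2\left[e^{-j/D}I_0(j/D)\right]^D\leq Cj^{-24}.
\]
For $j\geq N\equiv240$, the geometric mean of the two bounds is $\mu_j\leq Cq^{-60}j^{-12}$. The columns of $(B/q)^j$ have sum at most one, so
\begin{equation}
\|(B/q)^j\|_{1\to p'}\leq\mu_j^{1/p}\leq Cq^{-20}j^{-4}\qquad(j\geq N).
\label{far}
\end{equation}

For $c^2q/2\leq\lambda\leq5q$, define
\[
\mathcal G(\lambda)=\sum_{j<N}\lambda^{-j-1}B^j+\lambda^{-N}\sum_{j\geq0}f_j(\lambda)B^{N+j}.
\]
Here $f_j=\lambda^{-j-1}$ for $\lambda\geq q$, while for $\lambda<q$ it is the second-order Taylor polynomial of this function at $q$. We have $|q^k\partial_\lambda^kf_j|\leq C(j+1)^2q^{-j-1}$ for $k\leq2$. By (\ref{far}), $\mathcal G$ is a $C^2$ family of operators from $\ell^1$ to $\ell^{p'}$, with $\|q^k\partial_\lambda^k\mathcal G\|\leq C/q$. The second sum contributes only $Cq^{-21}$ to these bounds. Multiplying out the series gives
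\[
(\lambda-B)\mathcal G=1-\mathcal T,\qquad
\mathcal T=\left(1-\frac\lambda q\right)_+^3\lambda^{-N}\sum_{j\geq0}\binom{j+2}2q^{-j}B^{N+j},
\]
where $t_+=\max(t,0)$. Both $\mathcal T$ and $q\partial_\lambda\mathcal T$ have norm at most $Cq^{-20}$.

We solve
\[
\phi=\mathcal G(\lambda)(\alpha h+q\phi^3),\qquad\lambda=q\alpha^2+\langle h,\phi\rangle/\alpha,
\]
among real tails with $\|\phi\|_{p'}\leq C_1q^{\nu-1/2}$. On this ball $\lambda=q\alpha^2+O(1)$, and $\|q\phi^3\|_1\lesssim q^{-1}$ by (\ref{orbit}). By (\ref{moments}), $\|q^k\partial_\lambda^k\mathcal Gh\|_{p'}\leq Cq^{\nu-1/2}$ for $k\leq2$. For large $C_1$ the map therefore preserves the ball, and its derivative in $\phi$ is $\tO(q^{-1})$. In the variables $\alpha$ and $q^{1/2-\nu}\phi$, its derivatives up to order two are uniformly bounded. The contraction and implicit function theorems give $\phi$ with the stated bounds. The first three terms of $\mathcal Gh$ give (\ref{phi}). Finally, $\mathcal E=\mathcal T(\alpha h+q\phi^3)$ has the stated properties. $\square$

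\medskip
Let $M(\alpha)=\|\Phi\|_2^2$. We have $\lambda'=2q\alpha+\tO(1)$ and $M'=2\alpha+\tO(q^{-1})$, so both functions increase. The lattice is bipartite, $\|h\|_2^2=q$, and $\|Bh\|_2^2=2q^2-3q$. Hence (\ref{phi}) gives
\begin{equation}
\lambda=q\alpha^2+\frac q\lambda+\frac{2q^2}{\lambda^3}+\tO(q^{-3/2}),\qquad
M=\alpha^2\left(1+\frac q{\lambda^2}+\frac{6q^2}{\lambda^4}\right)+\tO(q^{-5/2}).
\label{lamM}
\end{equation}
Define the band-edge amplitude $\alpha_*$ by $\lambda(\alpha_*)=q$. Then
\begin{equation}
\alpha_*^2=1-\frac1q-\frac2{q^2}+\tO(q^{-5/2}),\qquad M(\alpha_*)=1+\frac3{q^2}+\tO(q^{-5/2}).
\label{edge}
\end{equation}
The profiles with $\alpha\geq\alpha_*$ are exact solitons. In general, $\|\mathcal E\|_{p'}\leq\varepsilon(\alpha_*-\alpha)_+$.

\section{Self-trapping transition}

\subsection{Core and radiation}

We split the solution into a modulated profile and radiation, as in the theory of asymptotic stability of Soffer and Weinstein~\cite{soffer} and its versions for strongly localized lattice modes~\cite{bambusi,maeda}. On any interval $[0,T]$ on which $\alpha(z)\equiv|u_0(z)|\geq c$, write
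\[
u=e^{i\theta}\left[\Phi(\alpha)+\zeta\right],\qquad\sigma=\langle h,\zeta\rangle .
\]
Here $\zeta$ is a tail, $\theta(0)=0$, and $\zeta(0)=-\phi(\alpha_0)$. Substitution in (\ref{scaled}) gives the exact equations
\begin{gather}
\dot\alpha=-\im\sigma,\qquad\dot\theta=\lambda(\alpha)+\frac{\re\sigma}\alpha,\qquad\dot\zeta=i(B-\dot\theta)\zeta+F,\label{mod}\\
F=-i\frac{\re\sigma}\alpha\,\phi+(\im\sigma)\,\phi'+iq\left[|\phi+\zeta|^2(\phi+\zeta)-\phi^3\right]+i\mathcal E .\label{F}
\end{gather}
Thus
\begin{equation}
\zeta(z)=e^{-i\theta(z)}e^{izB}\zeta(0)+\int_0^ze^{-i[\theta(z)-\theta(s)]}e^{i(z-s)B}F(s)\,ds .
\label{duhamel}
\end{equation}
Define
\[
x(z)=[\alpha_*-\alpha(z)]_+,\qquad X(z)=\sup_{0\leq s\leq z}w(z-s)x(s),\qquad Y=q^{-1/2}w+\varepsilon X .
\]
Note that $X\leq1$, and that $w(z-s)X(s)\leq X(z)$ for $s\leq z$. The latter inequality also holds for $Y$.

Since $\|\zeta\|_p\leq\|\zeta\|_2\leq C$, Eq.~(\ref{tri}) gives $\|F\|_{p'}\lesssim\|\zeta\|_p+\varepsilon x$. Let $S=\sup_{[0,T]}\|\zeta\|_p/Y$, which is finite. Lemma 1 and (\ref{duhamel}) imply $S\lesssim1+q^{-1/2}(S+1)$. Therefore, uniformly in $T$,
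\begin{equation}
\|\zeta\|_p+\|F\|_{p'}\lesssim Y,\qquad|\dot\alpha|\leq|\sigma|\lesssim\sqrt q\,Y .
\label{local}
\end{equation}

We next show that the radiation present at $z=T$ essentially never returns. For $z\geq T$, let $r(z)=e^{i\theta(T)}e^{i(z-T)B}\zeta(T)$. Insert (\ref{duhamel}) and use $w^3(z-s)\leq w(z-T)w^2(T-s)$ for $s\leq T$. This gives
\[
\|r(z)\|_p\lesssim w(z-T)Y(T).
\]
The difference $v=u-r$ satisfies
\[
-i\dot v=(A+q|u|^2)v+q|u|^2r+\langle h,r\rangle\delta_0 .
\]
The operator in parentheses is self-adjoint, and the other terms have $\ell^2$ norm at most $Cq\|r\|_\infty$. Since $v(T)=e^{i\theta(T)}\Phi(\alpha(T))$, we conclude that
\begin{equation}
\|v(z)\|_2\leq\sqrt{M(\alpha(T))}+\tO\big(\sqrt q\,Y(T)\big)\qquad\text{for all }z\geq T .
\label{noreturn}
\end{equation}
This holds even if $|u_0|$ later falls below $c$.

\subsection{Diffraction versus localization}

Call a solution \textit{trapped} if $|u_0(z)|\geq c$ for all $z\geq0$.

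\statement{Lemma 5} \textit{If the solution is not trapped, then $\|u(z)\|_p\to0$. If it is trapped, then $\alpha(z)\to\alpha_\infty\geq\alpha_*$ and}
\begin{equation}
x\lesssim w,\qquad\|\zeta\|_p+\|F\|_{p'}\lesssim q^{-1/2}w,\qquad|\dot\alpha|\leq|\sigma|\lesssim w .
\label{decay}
\end{equation}

\pf Suppose the solution is not trapped. If $\alpha_0\leq2c$, Lemma 3 applies at once. Otherwise, let $T$ be the first point where $\alpha=c$. On $[0,T]$, Eq.~(\ref{local}) gives
\begin{equation}
|\alpha(z)-\alpha_0|\lesssim q^{-1/2}+\sqrt q\,\varepsilon z .
\label{slow}
\end{equation}
So $T\geq q^9$, and the error in (\ref{noreturn}) is $o(1)$. As $v_0=u_0$, we get $|u_0(z)|\leq c+o(1)$ for $z\geq T$. Lemma 3 applies again.

Now suppose the solution is trapped. Let $\overline\alpha$ and $\underline\alpha$ be the upper and lower limits of $\alpha$, and put $\bar x=(\alpha_*-\underline\alpha)_+$. Then $\limsup Y=\varepsilon\bar x$. Projecting $v(z)$ on $\Phi(\alpha(z))$ gives
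\[
\sqrt{M(\alpha(z))}\leq\|v(z)\|_2+C\big(\|\zeta(z)\|_p+\|r(z)\|_p\big).
\]
Let $z\to\infty$ and use (\ref{local}), (\ref{noreturn}), and $(\sqrt M)'=1+o(1)$. For every $T$ we find
\begin{equation}
[\overline\alpha-\alpha(T)]_+\lesssim\sqrt q\,Y(T)+\varepsilon\bar x .
\label{almost}
\end{equation}
Letting $T\to\infty$ with $\alpha(T)\to\underline\alpha$ gives $\overline\alpha-\underline\alpha\lesssim\sqrt q\,\varepsilon\bar x$.

Assume that $\bar x>0$, and put $\lambda_1=\lambda(\underline\alpha)>0$. Then $q-\lambda_1\geq cq\bar x$. On the other hand, by (\ref{mod}),
\[
\limsup|\dot u_0-i\lambda_1u_0|=\limsup\big|[\lambda(\alpha)-\lambda_1]\alpha+\sigma\big|\lesssim q^{3/2}\varepsilon\bar x .
\]
Also $\sum_{n\neq0}|u_n|^3\leq Cq^{-1/2}$ by (\ref{orbit}), and $m\geq c$. This contradicts Lemma 2, however small $\bar x$ is.

Hence $\bar x=0$ and $\overline\alpha=\underline\alpha\geq\alpha_*$. Equation (\ref{almost}) now gives $x\lesssim w+\sqrt q\,\varepsilon X$. Taking the weighted supremum gives the same bound for $X$, so $X\lesssim w$. Then (\ref{decay}) follows from (\ref{local}). $\square$

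\subsection{Uniqueness of the threshold}

Lemma 5 would still allow several alternating ranges of trapping and diffraction. To exclude them, we first show that the final soliton determines the input.

\statement{Lemma 6} \textit{Two trapped solutions with the same $\alpha_\infty$ have the same $\alpha_0$.}

\pf We have $\alpha_0^2=M(\alpha)+2\re\langle\phi,\zeta\rangle+\|\zeta\|_2^2$ and $d\|\zeta\|_2^2/dz=2\re\langle\zeta,F\rangle$. Therefore
\begin{equation}
M(\alpha(z))=M(\alpha_\infty)-2\re\langle\phi,\zeta\rangle+2\int_z^\infty\re\langle\zeta,F\rangle\,ds .
\label{balance}
\end{equation}
Let $\Delta$ denote the difference between the two solutions at equal $z$. Put $d_1=\sup|\Delta\alpha|$ and $d_2=\sup\|\Delta\zeta\|_p$, both finite. Lemma 4, (\ref{tri}), and (\ref{decay}) give
\[
|\Delta\dot\theta|\lesssim qd_1+\sqrt q\,d_2,\qquad\|\Delta F\|_{p'}\lesssim d_1+d_2 .
\]
The phase factors in (\ref{duhamel}) differ by at most $(z-s)\sup|\Delta\dot\theta|$, with $s=0$ in the first term. Since $zw^3\leq q^{-1/2}$ and $\int zw^3dz\leq q^{-1}$, we get
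\[
d_2\lesssim q^{-1/2}(d_1+d_2)+q^{-1}(qd_1+\sqrt q\,d_2).
\]
Thus $d_2\lesssim d_1$. Subtracting the two identities (\ref{balance}) and using (\ref{decay}) gives $d_1\lesssim q^{-1/2}(d_1+d_2)$. Hence $d_1=0$. $\square$

\medskip
We can now prove parts (a)--(c) of the Theorem. First consider any $\gamma\geq2q$ in the normalization (\ref{dnls}), and take $\lambda=q$ in (\ref{barrier}). The bounds on $\mu_j$ give $q/g=\sum_j\mu_{2j}=1+1/q+O(q^{-2})$, so $0\leq q-g\leq2$. Equation (\ref{barrier}) then implies $q(1-P)(2P-1)\leq2$. This fails at $P=1-3/D$. By continuity, (b) holds for all $\gamma\geq2q$.

Let $\mathcal S$ be the set of $\alpha_0\in[0,\sqrt3]$ that give trapped solutions of (\ref{scaled}). It contains $[\sqrt2,\sqrt3]$ and excludes $[0,c)$. It is closed, by continuous dependence on the input.

Every point of $\mathcal S$ with $\alpha_\infty>\alpha_*$ is a relative interior point. Indeed, choose $\rho>0$ and $T_1$ such that $\alpha\geq\alpha_*+3\rho$ for $z\geq T_1$. Consider any solution with $\alpha\geq c$ on $[0,T_1]$ and $\alpha\geq\alpha_*$ on $[T_1,z]$. It has $X(z)\leq w(z-T_1)$, and so $|\dot\alpha(z)|\lesssim w(z-T_1)$ by (\ref{local}). Choose $T_2>T_1$ so that the integral of this bound beyond $T_2$ is less than $\rho$. By (\ref{decay}), the given solution has $\alpha\geq1-o(1)>c$ throughout. Nearby inputs therefore have $\alpha\geq c$ on $[0,T_1]$ and $\alpha\geq\alpha_*+2\rho$ on $[T_1,T_2]$. They can never reach $\alpha_*$ afterwards, so they are trapped.

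It follows that $\alpha_c=\min\mathcal S$ has $\alpha_\infty=\alpha_*$. By Lemma 6, every other point of $\mathcal S$ has $\alpha_\infty>\alpha_*$. Thus $\mathcal S\setminus\{\alpha_c\}$ is nonempty, open, and closed in $(\alpha_c,\sqrt3]$. We conclude that
\[
\mathcal S=[\alpha_c,\sqrt3],\qquad\gamma_c=q\alpha_c^2 .
\]
Parts (a) and (c) follow from Lemma 5, since $p<4$. For a trapped solution, (\ref{lamM}) gives $\|\phi\|_2^2\leq[1+o(1)]/q$, and (\ref{decay}) gives $\|\zeta\|_2^2=\|\phi(\alpha_0)\|_2^2+\tO(q^{-3/2})$. The fraction of the norm outside the origin is therefore at most $[4+o(1)]/q<3/D$. This completes (b).

\section{Analytical estimates}
\label{s:est}

To compute $\gamma_c$, we balance the Hamiltonian of the critical solution, including the part carried away by radiation. For (\ref{scaled}), its value is $q\alpha_c^4/2$. The stationary equation shows that the band-edge soliton has Hamiltonian $qM(\alpha_*)-(q/2)\|\Phi(\alpha_*)\|_4^4$. By (\ref{orbit}), $\|\Phi(\alpha_*)\|_4^4=\alpha_*^4+O(q^{-3})$. Since $\|\zeta\|_p\to0$, conservation of the Hamiltonian gives
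\begin{equation}
\alpha_c^4=2M(\alpha_*)-\alpha_*^4+\frac2qH_{rad}+O(q^{-3}),\qquad H_{rad}=\lim_{z\to\infty}\langle\zeta,B\zeta\rangle .
\label{energy}
\end{equation}

By (\ref{edge}) and (\ref{decay}), the critical solution has $\alpha=1+\tO(q^{-1/2})$ and $\dot\theta=q+\tO(q^{1/2})$ for all $z$. Equation (\ref{phi}) gives the initial value
\[
\langle\zeta(0),B\zeta(0)\rangle=\frac{2\|Bh\|_2^2}{q^3}+\tO(q^{-3/2})=\frac4q+\tO(q^{-3/2}).
\]

We claim that this value is conserved to the same accuracy. By (\ref{phi}) and (\ref{moments}), both $B\phi/\alpha$ and $-B\phi'$ equal $Bh/q+\tO(q^{-1/2})$ in $\ell^{p'}$. The last two terms of (\ref{F}) are $\tO(q^{-3/2}w)$ in that norm, by (\ref{tri}) and (\ref{decay}). Hence
\[
BF=-i\sigma^*Bh/q+\tO(q^{-1/2}w).
\]
With $\tau=\langle Bh,\zeta\rangle=\tO(q^{1/2}w)$, we obtain
\[
\frac d{dz}\langle\zeta,B\zeta\rangle=2\re\langle\zeta,BF\rangle=-\frac2q\im(\sigma\tau)+\tO(q^{-1}w^2).
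\]
The leading term oscillates rapidly. Indeed, (\ref{mod}) and (\ref{moments}) give $\dot\sigma=-iq\sigma+\tO(q^{1/2}w)$ and $\dot\tau=-iq\tau+\tO(qw)$, so
\[
\frac d{dz}(\sigma\tau)=-2iq\,\sigma\tau+\tO(qw^2).
\]
Integration yields $\int_0^\infty\sigma\tau\,dz=\tO(q^{-1/2})$. Therefore $H_{rad}=4/q+\tO(q^{-3/2})$.

Inserting this and (\ref{edge}) in (\ref{energy}), we find
\[
\alpha_c^4=1+\frac2q+\frac{17}{q^2}+\tO(q^{-5/2}),\qquad\gamma_c=q+1+\frac8q+\tO(q^{-3/2}).
\]
The number $\gamma_c$ does not depend on $\nu$, which can be arbitrarily small. This proves (\ref{main}) and completes the proof of the Theorem.

We can now evaluate the parameter left free in Ref.~\cite{naether}. Equation (\ref{old}) gives the true threshold when
\[
R_c=\frac{\gamma_c}{4D-\gamma_c}=1+\frac1D+\frac9{2D^2}+o(D^{-2}).
\]
This continues the decrease with dimension observed there. However, $R_c$ is not the participation ratio of the critical profile. At $\gamma=\gamma_c$ we have
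\[
R(\infty)=\frac{\alpha_c^4}{\|\Phi(\alpha_*)\|_4^4}=1+\frac2D+O(D^{-2}),\qquad\lambda_e(\infty)=\lambda_{top}-1+O(D^{-1}).
\]
For $\gamma<\gamma_c$, the limit $\lambda_e(\infty)$ is exactly $\gamma/2$. At $\gamma_c$ it jumps to a value that is still inside the band. The conjectured condition $\lambda_e=\lambda_{top}$ thus holds only to leading order, because $\lambda_e$ also averages over the radiation. The exact condition is that the frequency of the final soliton equals $\lambda_{top}$.

Diffraction below the threshold can be very slow. For $D\leq\gamma<\gamma_c$, Eq.~(\ref{slow}) shows that a fraction $1-o(1)$ of the norm remains on the input site at least up to $z=q^9$. In high dimension, a shorter observation would place the transition far too low.

\section{Low-dimensional lattices}

Inequality (\ref{barrier}) holds in every dimension. It refines the energy-barrier argument of Ref.~\cite{shi} by using the Green function and the lattice symmetry. Its right-hand side is smallest at $P_b=(qg+\gamma)/[(q+1)\gamma]$. Put $\Lambda=\lambda+(\lambda-g)/q$, and note that $g\leq\lambda\leq\Lambda$ by Jensen's inequality. At $P=P_b$, the inequality fails exactly when $\gamma^2-2\Lambda\gamma+g^2>0$. Also $P_b<1=P(0)$ when $\gamma>g$. By continuity, the solution of (\ref{dnls}) satisfies
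\begin{equation}
\gamma>\Lambda+\sqrt{\Lambda^2-g^2}\quad\Longrightarrow\quad|u_0(z)|^2>P_b\quad\text{for all }z .
\label{low}
\end{equation}

For the infinite chain, $g=\sqrt{\lambda^2-4}$. Choosing $\lambda=9/4$ proves on-site trapping for $\gamma\geq5.53$, whereas the argument of Ref.~\cite{shi} requires $\gamma>9$. (The condition $\gamma>4$ keeps $R$ finite, but does not locate the excitation.)

For the cubic lattice we choose $\lambda=6$. Watson's integral~\cite{watson} gives $6/g=1.516386\ldots$, and (\ref{low}) proves on-site trapping for $\gamma\geq11.3$. This is below the bound $2\lambda_{top}=12$ of Ref.~\cite{kopidakis}. Both results are only sufficient conditions, and they remain above the numerical values $3.8$ and $9.5$ of Ref.~\cite{naether}.

\section{Conclusions}

We have proved that a single-site excitation of a high-dimensional Kerr lattice undergoes exactly one self-trapping transition. The transition is discontinuous: the fraction of the norm left on the input site jumps from zero to almost one. The critical input relaxes to the band-edge soliton, and $\gamma_c=2D+1+4/D+o(1/D)$. In this regime the expansion replaces both the fitted estimate (\ref{old}) and the sufficient condition $\gamma>4D$.

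We have not estimated $D_0$, and the value implied by our proof is very large. The proof needs a localized soliton at the band edge and fast linear diffraction. For $D\leq3$ we have obtained only the sufficient condition (\ref{low}), and the existence of a single sharp threshold there remains open.

\end{document}
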